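# A short proof of the characterization of measures that induce elements of Lipschitz-free spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raad proved that a Borel measure on a pointed metric space $M$ induces an element of the Lipschitz-free space $\mathcal F(M)$ if and only if it has a finite first moment and is concentrated on a separable set. We prove each implication in a few lines, directly from the definition of $\mathcal F(M)$. The space may be incomplete, and the measure may be signed and infinite. We also derive Raad's two corollaries, on inner regularity and on real-valued measurable cardinals.

## 1. Introduction

Let $(M,d)$ be a metric space with base point $0$. Write $d_A(x)=d(x,A)$ and $\rho(x)=d(x,0)$. Let $\operatorname{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\|f\|_L$. With $\delta(x)$ denoting evaluation at $x$, the Lipschitz-free space is the norm closure
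$$\mathcal F(M)=\overline{\operatorname{span}}\,\{\delta(x):x\in M\}\subset \operatorname{Lip}_0(M)^*.$$

Borel measures are signed and possibly infinite, and no regularity is assumed. If every $f\in\operatorname{Lip}_0(M)$ is $\mu$-integrable, put
$$\mathcal L\mu(f)=\int f\,d\mu .$$
The statement "$\mathcal L\mu\in\mathcal F(M)$" includes the assertion that $\mathcal L\mu$ is defined. The measure $\mu$ is *concentrated on a separable set* if $|\mu|(M\setminus\overline C)=0$ for some countable $C\subset M$.

**Theorem** (Raad [9, Theorem 3.6]). *Let $M$ be a pointed metric space and $\mu$ a Borel measure on $M$. Then $\mathcal L\mu\in\mathcal F(M)$ if and only if $\int\rho\,d|\mu|<\infty$ and $\mu$ is concentrated on a separable set.*

### Previous results

Godefroy and Kalton [5, p. 123] observed that finite, compactly supported measures induce elements of $\mathcal F(M)$. Ambrosio and Puglisi [2, Proposition 2.7] studied finite measures with a finite first moment.

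For complete $M$, Aliaga and Pernecká [1, Proposition 4.4] used the Bochner integral to show that a finite first moment suffices if $M$ is separable or $\mu$ is inner regular. They asked whether these extra hypotheses can be dropped [1, Problem 2]. Raad answered this question with the theorem above and Corollary 2 below. The proof in [9] is the only proof of the full theorem that I know of in the literature.

### What is new

The contribution of this note is the proof. The statements are Raad's.

*Necessity* is the main part of the theorem. As in [9], we start from a countable set $C$ that determines $\mathcal L\mu$. The proof in [9] then has four stages:

1. A two-parameter family of cut-off functions gives $\mu(M\setminus\overline C)=0$.
2. A Hahn decomposition shows that the variation on this set is finite.
3. Regularity provides closed and open approximations of both Hahn pieces, and a function is chosen to separate them.
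4. A second family of cut-offs and an $\varepsilon$-estimate give $|\mu|(M\setminus\overline C)=0$.

We replace all four stages by one observation: **the measure $d_C\,d\mu$ is finite and vanishes on every open set.** The weight $d_C$ removes both the mass on $\overline C$ and any infinite mass, and the two signs of $\mu$ need no separate treatment. We also avoid separating disjoint closed sets by a Lipschitz function. That step of [9] needs an additional argument, since such sets can be at distance zero.

*Sufficiency* is quoted in [9] from [1], after a transfer to the completion of $M$. We obtain it from one scalar estimate, without vector integration or completion.

The proof of the theorem uses no result about Lipschitz-free spaces and no regularity theorem. Its tools are dominated convergence, the Hahn–Banach theorem, and Dynkin's $\pi$–$\lambda$ lemma. The last says that if a family of sets contains the whole space and is closed under complements and countable disjoint unions, then it contains the $\sigma$-algebra generated by any subfamily that is closed under finite intersections.

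## 2. Proof of the theorem

We have $\rho\in\operatorname{Lip}_0(M)$, and $|f|\le\|f\|_L\,\rho$ for every $f\in\operatorname{Lip}_0(M)$. So $\mathcal L\mu$ is defined exactly when $\int\rho\,d|\mu|<\infty$, and it is then bounded. Assume this from now on.

**Necessity.** Suppose that $\mathcal L\mu$ is the limit of a sequence of finite linear combinations of evaluations. Let $C$ consist of $0$ and the countably many points that occur in them. Then $\int f\,d\mu=0$ for every Lipschitz function $f$ that vanishes on $C$.

Since $d_C\le\rho$, the formula $\nu(E)=\int_E d_C\,d\mu$ defines a finite signed Borel measure. Taking $f=d_C$ gives $\nu(M)=0$. For an open set $U\ne M$, the functions
$$f_n=\min\{d_C,\ n\,d_{M\setminus U}\}$$
are Lipschitz, vanish on $C$, and increase pointwise to $d_C\mathbf 1_U$. By dominated convergence,
$$\nu(U)=\lim_n\int f_n\,d\mu=0 .$$
Dynkin's lemma, applied to the family $\{E:\nu(E)=0\}$, now gives $\nu=0$. Hence $\int d_C\,d|\mu|=|\nu|(M)=0$. Since $d_C>0$ outside $\overline C$, we conclude that $|\mu|(M\setminus\overline C)=0$.

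**Sufficiency.** Suppose that $|\mu|(M\setminus\overline C)=0$, where $C$ is the increasing union of finite sets $A_n$ containing $0$. Then $\rho\ge d_{A_n}\to0$ almost everywhere, so
$$\varepsilon_n:=\int d_{A_n}\,d|\mu|\longrightarrow0 .$$
Every $f$ in the subspace $Z_n=\bigcap_{a\in A_n}\ker\delta(a)$ satisfies $|f|\le\|f\|_L\,d_{A_n}$. Thus $\mathcal L\mu|_{Z_n}$ has norm at most $\varepsilon_n$. By Hahn–Banach, it has an extension $\psi_n\in\operatorname{Lip}_0(M)^*$ with $\|\psi_n\|\le\varepsilon_n$.

The functional $\mathcal L\mu-\psi_n$ vanishes on the common kernel of the finitely many functionals $\delta(a)$, $a\in A_n$, so it is a linear combination of them. Therefore $\mathcal L\mu=\lim_n(\mathcal L\mu-\psi_n)\in\mathcal F(M)$. $\qquad\blacksquare$

Both underlying devices are classical. Approximating an indicator by truncated distance functions is the usual way to show that bounded uniformly continuous functions determine a finite measure [3, Theorem 1.2]. The Hahn–Banach step is the usual computation of the distance from a functional to an annihilator.

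## 3. The two corollaries

The proof of the theorem is complete. We include the corollaries so that the whole answer to the question of Aliaga and Pernecká can be checked here.

**Corollary 1** (Raad [9]). *If $M$ is complete and $\mathcal L\mu\in\mathcal F(M)$, then $|\mu|$ is inner regular with respect to compact sets.*

*Proof.* By the theorem, the finite measure $d\lambda=\rho\,d|\mu|$ is concentrated on a closed separable set, which is complete. Every finite positive Borel measure on a complete separable metric space is inner regular, by Ulam's theorem [4, Theorem 7.1.7].

So, given a Borel set $E$, there are increasing compact sets $K_n\subset E$ with $\lambda(E\setminus\bigcup_nK_n)=0$. If $0\in E$, add $0$ to every $K_n$. Then $\rho>0$ on $E\setminus\bigcup_nK_n$, so this set is $|\mu|$-null. Hence $|\mu|(K_n)\to|\mu|(E)$. $\qquad\blacksquare$

A *nontrivial measure* on a set is a countably additive probability measure that is defined on all subsets and vanishes on singletons. Let $\kappa$ be the weight of $M$, which is also the least cardinality of a dense subset.

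**Corollary 2** (Raad [9, Corollary 3.7]). *The following are equivalent.*

- **(a)** *There is no nontrivial measure on $\kappa$.*
- **(b)** *Every $\sigma$-finite Borel measure on $M$ is concentrated on a separable set.*
- **(c)** *$\mathcal L\mu\in\mathcal F(M)$ for every Borel measure $\mu$ with $\int\rho\,d|\mu|<\infty$.*

The equivalence of (a) and (b) is the classical theorem of Marczewski and Sikorski [7], which [9] quotes from [4, Proposition 7.2.10]. We include a proof, using a decomposition that goes back to Montgomery [8].

*Proof.* **(a)⇒(b).** The variation of a $\sigma$-finite measure has the same null sets as some finite positive measure $\lambda$, so it suffices to treat $\lambda$.

Let $(x_\alpha)_{\alpha<\kappa}$ be dense in $M$, and fix $r>0$. Let $p(x)$ be the least $\alpha$ with $d(x,x_\alpha)<r$. Then $p^{-1}(\{\alpha\})$ is the union over $k\ge1$ of the closed sets
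$$F_{\alpha,k}=\{x:\ d(x,x_\alpha)\le r-1/k\ \text{ and }\ d(x,x_\beta)\ge r\text{ for all }\beta<\alpha\}.$$
If $\beta<\alpha$, $x\in F_{\alpha,k}$ and $y\in F_{\beta,k}$, then
$$d(x,y)\ge d(x,x_\beta)-d(y,x_\beta)\ge1/k.$$
Hence $\bigcup_{\alpha\in T}F_{\alpha,k}$ is closed for every $T\subset\kappa$, and so $p^{-1}(T)$ is Borel.

Thus $T\mapsto\lambda(p^{-1}(T))$ is a finite measure on all subsets of $\kappa$. Its points of positive mass form a countable set $T_r$. The complement of $T_r$ is null, since otherwise restricting to it and normalizing would contradict (a). So $\lambda$-almost every point lies within distance $r$ of the countable set $C_r=\{x_\alpha:\alpha\in T_r\}$. Therefore $\lambda$ is concentrated on the closure of $\bigcup_n C_{1/n}$.

**(b)⇒(c).** By (b), the finite measure $\rho\,d|\mu|$ is concentrated on a closed separable set $S$. Then $\mu$ is concentrated on $S\cup\{0\}$, and the theorem applies.

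**(c)⇒(a).** Suppose that $\kappa$ carries a nontrivial measure. For each $n$, choose a maximal $1/n$-separated set $D_n\subset M$. The union $D=\bigcup_nD_n$ is dense, so $\kappa$ injects into $D$. Hence $D$ carries a nontrivial measure $m$. Define a nonzero positive Borel measure on $M$ by
$$\mu(E)=\int_{E\cap D}\frac{dm}{1+\rho}.$$
Then $\int\rho\,d\mu\le1$. A separable set meets each $D_n$, and therefore $D$, in a countable set. So $\mu$ vanishes on every separable Borel set. By the theorem, $\mathcal L\mu\notin\mathcal F(M)$, and (c) fails. $\qquad\blacksquare$

The least cardinal that carries a nontrivial measure, if there is one, is the least real-valued measurable cardinal [6, Corollary 10.7]. Condition (a) therefore says that no real-valued measurable cardinal is less than or equal to the weight of $M$.
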